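\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Visible Lagrangians over Normal Subvarieties\\ of the $\SL(2,\C)$-Hitchin Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
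For every compact Riemann surface of genus at least two, we determine the normal subvarieties of the $\SL(2,\C)$-Hitchin base that meet the regular locus and carry a visible Lagrangian. Apart from points, they are linear subspaces. Each is pulled back from the full base of a parabolic Hitchin system, or from a plane attached to the root system $G_2$ or $F_4$. The case of lines is the pillowcase theorem of Horn and Schwab. We also show that the classification fails without normality, by constructing visible Lagrangians over cuspidal curves.
\end{abstract}

\section{Introduction}

According to Kapustin and Witten \cite{KW}, complex Lagrangians in a moduli space of Higgs bundles should be mirror to hyperholomorphic branes for the Langlands dual group. Horn and Schwab \cite{HS} studied this for \emph{visible} Lagrangians, whose image under the Hitchin map is a proper subvariety $B$ of the base. When $B$ meets the regular locus, they found the Fourier--Mukai transform to live on an integrable system over $B$. This raises the question of which $B$ occur.

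Let $X$ be a compact Riemann surface of genus $g\ge2$. The $\SL(2,\C)$-Hitchin base is $Q=H^0(X,K_X^2)$, and its regular locus $Q^\reg$ consists of the differentials with simple zeros. The existence theorem \cite[Theorem~1.2]{HS} answers the question for lines: for $q\in Q^\reg$, the line $\C q$ carries a visible Lagrangian exactly when $q$ is pulled back from a differential on $\PP^1$ with four simple poles.

In this paper we allow any dimension, and we do not assume $B$ to be linear or $\C^\times$-invariant. Subvarieties are algebraic, closed and irreducible. We say that $B$ has \emph{no cuspidal edge} if the map from its normalization to $Q$ is an immersion outside a subset of codimension two. Normal subvarieties have this property. In particular it holds for the base of a normal Lagrangian $\mathcal L$ with a section $B\to\mathcal L$, as in \cite[Theorem~1.1]{HS}, because a retract of a normal variety is normal. Our main result is the following.

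\begin{theo}\label{main}
Let $B\subsetneq Q$ be a subvariety of positive dimension that meets $Q^\reg$ and has no cuspidal edge. There is a visible Lagrangian over $B$ if and only if $B=p^*B_0$, where $p\colon X\to Y$ is a covering that has ramification index $2$ or $3$ at every point over a finite set $P\subset Y$ and is unramified elsewhere, and
\begin{itemize}
\item[(a)] $B_0=H^0(Y,K_Y^2(P))$, or
\item[(b)] $B_0$ is a Weyl pencil of type $G_2$ or $F_4$ on $(Y,P)$.
\end{itemize}
\end{theo}

Pillowcase covers are case (a) with $Y=\PP^1$ and $|P|=4$. Weyl pencils are two-dimensional spaces of quadratic differentials, see Definition~\ref{weyl}. They include the general cotangent planes of the flex locus in $\mathcal M_{1,3}$ of McMullen, Mukamel and Wright \cite{MMW} and of the Desboves locus in $\mathcal M_{3,4}$ of Lam \cite{Lam}. One consequence is that, on a very general curve of genus at least three, the Hitchin fibers are the only visible Lagrangians over normal subvarieties meeting $Q^\reg$ (Corollary~\ref{general}).

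One would like to remove the hypothesis on $B$. Our second result shows that this is impossible.

\begin{theo}\label{counter}
In every genus $g=3k+1\ge4$ there is a Riemann surface with a visible Lagrangian over an algebraic curve $B\subset Q$ that meets $Q^\reg$, does not contain $0$, and has a cusp.
\end{theo}

We do not classify the bases with a cuspidal edge. In particular, we do not know whether one of them can be $\C^\times$-invariant.

That the base of a Lagrangian is a special K\"ahler subvariety is due to Hitchin and to Kamenova and Verbitsky \cite{KV}. The classification results closest to ours concern totally geodesic submanifolds of Teichm\"uller space. Jia \cite{Jia} proved that in dimension at least three they are covering constructions, and the surfaces were classified in \cite{BR,CO}. The description of the flex and Desboves loci by $W(G_2)$ and $W(F_4)$, and the integrable systems over their cotangent planes, are due to Lam \cite{Lam}, building on \cite{EMMW,MMW}. In that theory one is given a family of curves with linear spaces of differentials, and one may pass to a general member. Here there is a single curve, no deformation is given, and linearity has to be proved. Sections~\ref{sec:linear} and~\ref{sec:pencils} are a counterpart on one curve of those classifications, and we borrow the Fourier argument of \cite{Jia} in Lemma~\ref{support}.

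Section~\ref{sec:special} translates the problem into Hodge theory. In Section~\ref{sec:linearity} we prove linearity by bounding the shortest saddle connection from below. Section~\ref{sec:linear} treats linear subspaces of dimension at least three, and Section~\ref{sec:pencils} treats planes. Both theorems are proved in Section~\ref{sec:proofs}.

\section{Special subvarieties of the Hitchin base}\label{sec:special}

For $q\in Q^\reg$ let $\Sigma_q\to X$ be the spectral double cover, with its abelian differential $\lambda=\sqrt q$. The anti-invariant cohomology groups $H_q=H^1(\Sigma_q,\QQ)^-$ form a polarized variation of Hodge structure on $Q^\reg$, and $a\mapsto a/\lambda$ is an isomorphism $Q\to H_q^{1,0}$. We use the norms
\[
\|a\|=\int_X|a|,\qquad \|a\|_q^2=\int_X\frac{|a|^2}{|q|}.
\]
The second is the Hodge norm of $a/\lambda$, suitably normalized. By Cauchy--Schwarz and by differentiating $\sqrt q$,
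\begin{equation}\label{basic}
\|a\|\le\|q\|^{1/2}\|a\|_q,\qquad \nabla_a\lambda=\frac a{2\lambda},
\end{equation}
where $\nabla$ is the Gauss--Manin connection. For a subvariety $B$ meeting $Q^\reg$, let $B^\circ$ be the smooth locus of $B\cap Q^\reg$.

\begin{defi}
$B$ is \emph{special} if there is a rational subvariation of Hodge structure $V\subset H|_{B^\circ}$ with $V_q^{1,0}=T_qB/\lambda$ for all $q\in B^\circ$.
\end{defi}

It suffices to have $V$ on a Zariski dense open subset. Indeed, the fundamental group of that subset surjects onto $\pi_1(B^\circ)$, and the conditions extend by continuity. The following is a reformulation of \cite[Theorem~2.4 and Proposition~3.2]{HS}.

\begin{prop}\label{criterion}
A subvariety $B\subsetneq Q$ meeting $Q^\reg$ carries a visible Lagrangian if and only if it is special.
\end{prop}

\begin{proof}
The Hitchin fiber over $q$ is a torsor for the Prym variety, whose Lie algebra is $Q^*$. By \cite[Theorem~2.4]{HS}, the general fiber of a visible Lagrangian is a union of translates of an abelian subvariety $A_q$ whose Lie algebra is the annihilator of $T_qB$. Hence the sum of $T_qB/\lambda$ and its conjugate is the kernel of restriction to $H^1(A_q,\C)$. This kernel is rational and varies continuously, so it is flat.

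Conversely, $V$ determines an abelian subscheme $A$ of the relative Prym variety over $B^\circ$ \cite[4.4.3]{De}, whose Lie algebra is the conormal bundle. The $A$-orbit of the Hitchin section over $B^\circ$ is Lagrangian, and we take its closure.
\end{proof}

For special $B$ and $q\in B^\circ$, let $\Pi_q\colon Q\to T_qB$ be the orthogonal projection for $\|\cdot\|_q$. It is induced by the flat splitting $H=V\oplus V^\perp$, so it depends \emph{holomorphically} on $q$. Write $\lambda=\lambda_V+\lambda_\perp$ accordingly. By \eqref{basic} the class $\lambda_\perp$ is flat. Being of type $(1,0)$, it has constant Hodge norm, and
\begin{equation}\label{area}
\|q\|=\|\lambda_V\|^2+\|\lambda_\perp\|^2.
\end{equation}

\section{Flat geometry and linearity}\label{sec:linearity}

In this section we prove the following. The letters $c$ and $C$ denote positive constants.

\begin{theo}\label{linearity}
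Let $B$ be special, of positive dimension and without cuspidal edge. Then $\Pi$ is constant and $B$ is a linear subspace of $Q$.
\end{theo}

If $0\in B$, then $\lambda_\perp=0$ by \eqref{area}. So $q\in T_qB$ for all $q\in B^\circ$, and $B$ is a cone. If moreover $\dim B=1$, the theorem is clear. We may therefore assume that no divisor of the normalization $\tilde B$ maps to $0$. We regard $B^\circ$ as an open subset of $\tilde B$.

\subsection{Saddle connections and the Hodge norm}

Let $\ell(q)$ be the length of a shortest saddle connection of the flat metric $|q|$. It is continuous on $Q^\reg$. The difference of the two lifts of a saddle connection $\gamma$ is an integral cycle $\hat\gamma$ on $\Sigma_q$, and $|\int_{\hat\gamma}\lambda|$ is twice the length of $\gamma$.

\begin{lemm}\label{flat}
There are $C>0$ and $\eta\in(0,1)$, depending only on $X$, such that for all $q\in Q^\reg$, all $a\in Q$ and every shortest saddle connection $\gamma$ of $q$,
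\[
\|q\|^{1/2}\|a\|_q\le C\Bigl(\frac{\|q\|^{1/2}}{\ell(q)}\Bigr)^{1-\eta}\|a\|,
\qquad
\Bigl|\int_{\hat\gamma}\frac a\lambda\Bigr|\le C\|a\|_q .
\]
\end{lemm}

\begin{proof}
By scaling we may assume $\|q\|=1$. Let $z_1,\dots,z_n$ be the zeros, $n=4g-4$, and put $\eta=4/(n+2)$ and $\ell=\ell(q)$. Expressing $\log|q|$ by the Green function of the hyperbolic metric gives $|q|(x)\ge c\prod_i\operatorname{dist}(x,z_i)$. Hence a path whose endpoints have hyperbolic distance $D$ has flat length at least
\[
c\inf_{u_1,\dots,u_n\in\R}\int_0^D\prod_i|u-u_i|^{1/2}\,du\ \ge\ c'D^{1+n/2}.
\]
So a flat ball of radius $\rho$ has hyperbolic diameter at most $C\rho^{\eta/2}$. In particular, the flat length of essential loops is bounded below.

Let $\delta(x)$ be the flat distance from $x$ to the zeros, which is uniformly bounded. Since the flat metric has nonpositive curvature, the ball of radius $c\delta(x)$ about $x$ is an embedded Euclidean disc. The mean value inequality for $f=a/q$ on this disc gives
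\begin{equation}\label{mean}
|f|\le C\delta^{\eta-2}\|a\|,\qquad |f|\le C\delta^{-1}\|a\|_q .
\end{equation}
The open balls of radius $\ell/2$ about the zeros are disjoint embedded cones. Each has a coordinate $z$ with $\delta=|z|^{3/2}$, and $zf$ is holomorphic there. By the maximum principle,
\begin{equation}\label{cone}
|f|\le C(\ell/\delta)^{2/3}\min\bigl(\ell^{\eta-2}\|a\|,\ \ell^{-1}\|a\|_q\bigr)\qquad\text{where }\delta<\ell/2.
\end{equation}
The set $\{\delta\le u\}$ has flat area at most $Cu^2$. Integrating $|f|^2$ using \eqref{mean} and \eqref{cone} yields $\|a\|_q^2\le C\ell^{2\eta-2}\|a\|^2$. Finally, $\gamma$ consists of two radii of the cones, and integrating \eqref{cone} along them gives the second estimate.
\end{proof}

Together with \eqref{basic}, the first estimate bounds the operator norm of $\Pi_q$ on $(Q,\|\cdot\|)$:
\begin{equation}\label{Pibound}
|\Pi_q|\le C\bigl(\|q\|^{1/2}/\ell(q)\bigr)^{1-\eta}.
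\end{equation}
The second says that $\hat\gamma$ has bounded Hodge norm as a functional on $H_q$.

\begin{lemm}\label{finite}
The numbers $\int_{\hat\gamma}\lambda_\perp$, where $\gamma$ is a shortest saddle connection of some $q\in B^\circ$, form a finite set.
\end{lemm}

\begin{proof}
By the theorem of the fixed part \cite[4.1.2]{De}, the monodromy invariants of $H|_{B^\circ}$ form a constant Hodge substructure $H_0$. It contains $\lambda_\perp$ in its complexification. The restrictions of the cycles $\hat\gamma$ to $H_0$ form a bounded subset of a lattice.
\end{proof}

\subsection{Extension of the projection}

\begin{prop}\label{extension}
$\Pi$ extends holomorphically to $\tilde B$.
\end{prop}

\begin{proof}
By normality it suffices to extend $\Pi$ over a general point of each divisor in $\tilde B\setminus B^\circ$. Choose a small polydisc about such a point in which the complement of $B^\circ$ is a coordinate hyperplane $\{\tau=0\}$. As $B$ has no cuspidal edge, we may assume that the closed polydisc is immersed in $Q\setminus\{0\}$. By \eqref{basic}, a tangent vector $a$ then has coordinate length at most $C\|a\|_q$.

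Fix $\varepsilon>0$. Every point near the center is joined to a fixed base point by a path of Poincar\'e length at most $\log\bigl|\log|\tau|\bigr|+C$. The period map of $V$ is Lipschitz by the Schwarz lemma, so transport along this path distorts Hodge norms by at most a power of $\bigl|\log|\tau|\bigr|$. Hence an integral cycle whose restriction to $V_q$ is nonzero has norm at least $c|\tau|^\varepsilon$ on $V_q$.

By Lemma~\ref{finite} there is $\ell_0>0$ such that, whenever $\ell(q)<\ell_0$, the cycle $\hat\gamma$ of a shortest saddle connection is nonzero on $V_q$. Indeed, otherwise its nonzero period would equal $\int_{\hat\gamma}\lambda_\perp$. The derivative of the period in the direction $a\in T_qB$ is $\frac12\int_{\hat\gamma}a/\lambda$, and saddle connections persist under small deformations. So at each point with $\ell<\ell_0$ there is a direction in which $\ell$ decreases at a rate at least $c|\tau|^\varepsilon$ per unit of coordinate length.

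We now argue as in Ekeland's variational principle. Let $q_1$ be near the center, with $|\tau(q_1)|=\rho$ and $\ell(q_1)<\ell_0$. Put $\kappa=\frac c2(\rho/2)^\varepsilon$, and minimize $\ell(q)+\kappa|q-q_1|$ on the closed coordinate ball of radius $\rho/2$ about $q_1$. At a minimum $\ell<\ell_0$, so by the previous paragraph the minimum lies on the boundary. Thus $\ell(q_1)\ge\kappa\rho/2$.

We conclude that $\ell\ge c|\tau|^{1+\varepsilon}$ near the center. For small $\varepsilon$, \eqref{Pibound} gives $|\Pi|=o(|\tau|^{-1})$, and the singularity is removable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linearity}]
For $a\in Q$, the map $q\mapsto\Pi_qa$ is a holomorphic vector field on the locus where $\tilde B$ is immersed. By normality it is a derivation of $\mathcal O_{\tilde B}$. Apply these derivations to the entries of $\Pi$ and use \eqref{basic}. For each compact $K\subset\tilde B$ we get
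\begin{equation}\label{gradient}
|d\Pi_q(a)|\le C_K\|a\|_q\qquad(q\in K\cap B^\circ,\ a\in T_qB).
\end{equation}

In the same way $\xi(q)=2\Pi_qq$ is a holomorphic vector field on $\tilde B$. We have $\|\xi(q)\|\le2\|q\|$ and $\tilde B\to Q$ is proper, so its flow $\varphi_t$ exists for all $t\in\C$. Fix $q\in B^\circ$. Then $q_t=\varphi_t(q)$ lies in $B^\circ$ for $t$ outside a discrete set. Since $\nabla_\xi\lambda=\lambda_V$, the class $e^{-t}\lambda_V$ is flat along the orbit. Differentiating in the direction $a\in T_qB$ shows that $e^{-t}d\varphi_t(a)/\lambda$ is flat too. So the Hodge structure $V$ is constant along the orbit, and
\begin{equation}\label{scaling}
\|\lambda_V(q_t)\|=|e^t|\,\|\lambda_V(q)\|,\qquad \|d\varphi_t(a)\|_{q_t}=|e^t|\,\|a\|_q .
\end{equation}

By Lemma~\ref{flat}, the shortest saddle connections of the $q_t$ induce only finitely many functionals on this constant Hodge structure. With Lemma~\ref{finite}, their periods are nonzero numbers $e^t\alpha+\beta$ with $(\alpha,\beta)$ in a finite set. Hence $\ell(q_t)\ge c$ for large $\Re t$. By \eqref{area} and \eqref{Pibound}, the entire function $h(t)=\Pi_{q_t}$ is $O(|e^t|^{1-\eta})$ on a right half-plane. By Cauchy's estimate, so is $h'$.

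On any left half-plane the orbit stays in a compact set, and \eqref{gradient} gives $h'=O(|e^t|)$. Thus $e^{-t}h'$ is bounded and tends to zero as $\Re t\to\infty$. By Liouville's theorem $h$ is constant, that is, $\Pi\circ\varphi_t=\Pi$. Now \eqref{gradient} and \eqref{scaling} give $|d\Pi_q(a)|\le C|e^t|\,\|a\|_q$ for $\Re t\le0$. Letting $\Re t\to-\infty$, we see that $\Pi$ is constant.

It follows that $B=q_0+\operatorname{im}\Pi$ with $q_0\in\ker\Pi$, and $\varphi_t(q_0+b)=q_0+e^{2t}b$. For general $b\in\operatorname{im}\Pi$, equations \eqref{area} and \eqref{scaling} give $\|q_0+\zeta b\|=c_0+c_1|\zeta|$ with $c_1>0$. If $q_0\ne0$, dominated convergence gives
\[
\|q_0+\zeta b\|+\|q_0-\zeta b\|-2\|q_0\|=o(|\zeta|),
\]
a contradiction. So $q_0=0$.
\end{proof}

\section{Visible Lagrangians over linear subspaces}\label{sec:linear}

\subsection{Preliminaries about local systems}

Let $N$ be a local system with finite monodromy on the complement of finitely many points in a compact Riemann surface $Z$, and let $j$ be the inclusion of that complement. Put $H^1(N)=H^1(Z,j_*N)$. Its $(1,0)$-part $H^{1,0}(N)$ is the space of square-integrable holomorphic $1$-forms with values in $N_\C$.

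At a puncture with coordinate $t$, the \emph{exponents} of $N$ are the numbers $a\in(0,1]$ for which $t^av$ is single-valued, where $v$ runs through an eigenbasis of multivalued flat sections. The square-integrable forms are locally generated by the $t^{a-1}v\,dt$. If $N$ has no nonzero invariants, Riemann--Roch gives the Chevalley--Weil formula
\begin{equation}\label{CW}
\dim H^{1,0}(N)=\rk N\cdot(g(Z)-1)+\sum(1-a),
\end{equation}
where the sum is over all exponents at all punctures.

We also record a remark on ramification. Suppose $q=p^*\phi\in Q^\reg$ for a meromorphic quadratic differential $\phi$. At a point of ramification index $e$ we have $e(\ord\phi+2)-2\in\{0,1\}$. Therefore
\begin{equation}\label{ram}
\begin{gathered}
\text{$\phi$ has only simple zeros and simple poles,}\\
\text{$e\in\{2,3\}$ over the poles, and $e=1$ elsewhere.}
\end{gathered}
\end{equation}

\subsection{The local system generated by $\lambda$}

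Let $B$ be a special linear subspace of dimension $r\ge2$. Let $Z$ be the normalization of the image of $X$ in $\PP(B^*)$, let $d\ge r-1$ be the degree of that image, and let $f\colon X\to Z$ be the induced map. Each nonzero $q\in B$ defines a hyperplane divisor $D_q$ on $Z$. Let $S\subset Z$ consist of the branch values of $f$ and the images of the base points of $B$. We call $q$ \emph{general} if $D_q$ is reduced and disjoint from $S$. Then $q\in Q^\reg$.

For general $q$, the rational-valued odd functions on the fibers of $\Sigma_q\to Z$ form a local system $L$ on $Z\setminus(S\cup D_q)$. It has a flat inner product and monodromy $-1$ around $D_q$, and $H_q=H^1(L)$. We view $\lambda$ as a $1$-form with values in $L_\C$. Let $M\subset L_\C$ be the smallest local subsystem in which $\lambda$ takes its values.

Replacing $q$ by $q'$ twists $L$ and $M$ by the sign character of $\sqrt{q'/q}$. Hence the spaces $H^1(M)$ form a flat subbundle of $H_\C$ over the general $q$.

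\begin{lemm}\label{support}
$H^{1,0}(M)=B/\lambda$, and $M$ is irreducible.
\end{lemm}

\begin{proof}
By Theorem~\ref{linearity}, $\Pi$ is constant. Let $a\in\ker\Pi$. Orthogonality to $b$ for $\|\cdot\|_b$ gives $\int_Xa\bar b/|b|=0$ for general $b\in B$, and by continuity for all $b\ne0$.

Let $\nu$ be the push-forward to $Z$ of the complex measure $a\bar q/|q|$. Let $1,u_1,\dots,u_{r-1}$ be a basis of $B/q\subset\C(Z)$. For each linear combination $u$ of the $u_i$ and each $\zeta\in\C$, take $b=(\zeta-u)q$. This shows that the convolution of $u_*\nu$ with $\bar\zeta/|\zeta|$ vanishes. As $\bar\partial(\bar\zeta/|\zeta|)=1/(2|\zeta|)$, the Fourier transform of this kernel is smooth and nowhere zero off the origin. So $u_*\nu=0$ for all $u$. Then the Fourier transform of $(u_1,\dots,u_{r-1})_*\nu$ vanishes. This map is generically injective and $\nu$ has no atoms, so $\nu=0$.

The density of $\nu$ is the fiberwise Hermitian product of $a/\lambda$ and $\lambda$ in $L_\C$. Both are holomorphic. So in a local flat frame every value of $a/\lambda$ is orthogonal to every value of $\lambda$, and $a/\lambda\in H^{1,0}(M^\perp)$. On the other hand $B/\lambda=(B/q)\lambda\subset H^{1,0}(M)$. Since $Q=B\oplus\ker\Pi$, the first claim follows.

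A flat projection of $M$ sends $\lambda$ into $H^{1,0}(M)$, hence to a multiple of $\lambda$ by a function on $Z$. So its image is zero or all of $M$.
\end{proof}

\begin{lemm}\label{rational}
$N=M+\bar M$ is defined over $\QQ$, and $V=H^1(N)$. If $d\ge2$, then $M=\bar M$.
\end{lemm}

\begin{proof}
$V_\C$ is spanned by $B/\lambda$ and its conjugate. So $N$ is the smallest subsystem of $L_\C$ with $V_\C\subset H^1(N)$. It is therefore stable under $\operatorname{Aut}(\C)$, hence rational. If $M=\bar M$, Lemma~\ref{support} finishes the proof.

Otherwise $M\cap\bar M=0$, and $V^{1,0}=V_\C\cap H^1(M)$ is flat. So the Hodge norm on $V$ is flat, and $V$ has finite monodromy.

Suppose $d\ge2$. A general tangent hyperplane gives $q_0\in B$ such that $D_{q_0}$ avoids $S$ and is reduced except for one double point. For general $b\in B$ we then have $\|b\|^2_{q_0+\tau b}\asymp\log(1/|\tau|)$. But after a finite base change this is a sum of squared moduli of holomorphic functions on a punctured disc. Such a sum cannot grow logarithmically. Hence $d=1$.

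Choose a coordinate $t$ on $Z=\PP^1$ with $D_q=\infty$. At the point $(t-u)q$ our flat subbundle has fiber $H^1(M\otimes\sqrt{t-u})$. As $u$ varies, this is the middle convolution of $M$ with the quadratic character. By Katz \cite[\S\S2.8--2.9]{Ka}, the middle convolution of an irreducible local system is irreducible or zero. So $H^1(M)=V^{1,0}$ and $H^1(N)=V$.
\end{proof}

\begin{prop}\label{rankone}
If $r\ge3$, then $N$ has rank one. If $N$ has rank one, then $B$ is as in Theorem~\ref{main}(a).
\end{prop}

\begin{proof}
Let $r\ge3$. Then $d\ge2$ and $N=M$. Suppose $m=\rk M\ge2$, and let $\omega=\sum(1-a)$, summed over the exponents at $S$.

Write $\lambda=s(t)\,dt$ in a flat frame. The metric $|s|^2|dt|^2$ on $Z$ has nonpositive curvature. The curvature is not identically zero, since the values of $s$ do not lie on a line. The function $|s|$ has order $1/2$ at the $d$ points of $D_q$, and its orders at $S$ add up to at least $-\omega$. By Gauss--Bonnet, $\omega>d/2+2-2g(Z)$. Now \eqref{CW} gives
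\[
r=m\Bigl(g(Z)-1+\frac d2\Bigr)+\omega\ \ge\ 2g(Z)-2+d+\omega\ >\ \frac{3d}2\ \ge\ d+1,
\]
which contradicts $d\ge r-1$.

If $N$ has rank one, its monodromy is $\pm1$. So the branches of $\lambda$ agree up to sign, and $q=f^*\phi$. Let $P$ be the set of poles of $\phi$. By \eqref{ram}, $f$ has the required ramification and $H^{1,0}(N)=H^0(Z,K_Z^2(P))/\sqrt\phi$. Lemma~\ref{support} gives $B=f^*H^0(Z,K_Z^2(P))$.
\end{proof}

\section{Pencils and Weyl groups}\label{sec:pencils}

Inner products are extended complex bilinearly. A \emph{rotation} is an orthogonal map that fixes exactly a subspace of codimension two. We write $W^+(\Psi)$ for the orientation-preserving subgroup of a Weyl group $W(\Psi)$.

\begin{defi}\label{weyl}
Let $\Phi\subset E$ be a root system of type $G_2$ or $F_4$, and let $m=\dim E$. Let $S\subset\C$ be finite. Let $s\ne0$ be a multivalued holomorphic function from $\C\setminus S$ to $E_\C$ that transforms by a representation of $\pi_1(\C\setminus S)$ in $W(\Phi)$. Assume that
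\begin{itemize}
\item[(i)] the monodromy is irreducible on $E$, and equals $-1$ around $\infty$;
\item[(ii)] the monodromy around each point of $S$ is a reflection, or a product of the reflections in a long and a short root that are not orthogonal, and in total $(m+4)/2$ long and $(m+4)/2$ short reflections occur;
\item[(iii)] $\int_\C(1+|t|)|s(t)|^2<\infty$.
\end{itemize}
For $\alpha\in\Phi$, let $Y$ be the Riemann surface of the algebraic function $\ip\alpha s^2$. Put
\[
B_0=\bigl\{\ip\alpha s^2(b_1t+b_0)\,dt^2\ :\ b_0,b_1\in\C\bigr\},
\]
and let $P$ be the set of poles of a general member. We call $B_0$ a \emph{Weyl pencil} on $(Y,P)$.
\end{defi}

\begin{theo}\label{pencils}
Let $B$ be a special plane for which $N$ has rank $m\ge2$. Then $B$ is as in Theorem~\ref{main}(b).
\end{theo}

Here $Z=\PP^1$. Fix a general $q$ and a coordinate $t$ with $D_q=\infty$, so that $B=\C q+\C tq$. Let $E$ be a real fiber of $N$ and $G\subset O(E)$ the monodromy group, which contains $-1$. We have $H^{1,0}(N)=B/\lambda$, so the last step in the proof of Lemma~\ref{support} shows that $E$ is irreducible over $\R$.

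Write $\lambda=s(t)\,dt$ with $s$ multivalued and $E_\C$-valued. Then $s=O(|t|^{-5/2})$ at $\infty$. Evaluation on one sheet of $\Sigma_q$ gives a vector $x_0\in E$ such that the branches of $q$ are the $\ip xs^2dt^2$ with $x\in Gx_0$.

\subsection{Local monodromy}

Let $T_y$ be the monodromy at $y\in S$. If $T_y=1$, then $s$ is holomorphic at $y$, and we remove $y$ from $S$.

\begin{lemm}\label{local}
Each $T_y$ is a reflection or a rotation of order $3$, $4$ or $6$, and $\sum_y\rk(T_y-1)=m+4$. If $1/a_y$ is the order of $T_y$, then $s=(t-y)^{a_y-1}(v_y+o(1))$. Here $v_y\neq0$ is an eigenvector whose real and imaginary parts span $\operatorname{im}(T_y-1)$.
\end{lemm}

\begin{proof}
As $N$ is real, its exponents other than $1$ are symmetric under $a\mapsto1-a$. So \eqref{CW} reads $2=-m/2+\frac12\sum\rk(T_y-1)$.

Let $k\ge1$ be the number of exponents $a\le1/2$ at $y$. The twist $N'=N\otimes\sqrt{t-y}$ has no invariants, since it is irreducible over $\R$ of rank at least two. It is unramified at $\infty$, and its exponents at $y$ are shifted by $\pm1/2$. So \eqref{CW} gives $\dim H^{1,0}(N')=2-k$. This space contains $(t-y)^{1/2}s\,dt$, hence $k=1$. Since $T_y$ is rational, it has the stated form.

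If the term of order $a_y-1$ were absent from $s$, then $(t-y)^{-1/2}s\,dt$ would be a second independent element of $H^{1,0}(N')$.
\end{proof}

\subsection{Counting zeros}

Let $O\subset E\setminus\{0\}$ be finite and $G$-stable. Let $\rho(T)$ be the proportion of the vectors of $O$ that $T$ does not fix, and put
\[
w(O)=\sum_{y\in S}2(1-a_y)\,\rho(T_y).
\]
For $O=Gx$ and $T\in G$, the number $\rho(T)$ is also the proportion of conjugates of $T$ that move $x$.

\begin{lemm}\label{count}
$w(O)\ge5$ for every $O$, and $w(Gx_0)=5$.
\end{lemm}

\begin{proof}
For $x\in O$ the function $\ip xs$ is nonzero, by irreducibility. Its order is at least $5/2$ at $\infty$, at least $a_y-1$ at $y$ if $T_yx\ne x$, and at least $0$ otherwise. The orders of the rational function $\prod_{x\in O}\ip xs$ sum to zero. Hence $w(O)\ge5$, with equality exactly when all these lower bounds are attained.

Let $x\in Gx_0$. If $T_yx\ne x$, the bound is attained by Lemma~\ref{local}. At any other point, a higher order would give a multiple zero of $q$.
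\end{proof}

\begin{lemm}\label{lattice}
Let $\Lambda\subset E$ be a $G$-stable lattice. Each rotation $T_y$ is a product $rr'$ of two reflections preserving $\Lambda$, and
\[
2(1-a_y)\rho(T_y)\le\rho(r)+\rho(r').
\]
The inequality is strict if $a_y=1/3$ and $O$ contains a root of $r$.
\end{lemm}

\begin{proof}
Identify the plane of $T_y$ with $\C$ by a similarity, so that $T_y$ is multiplication by $\zeta$ and $(1-T_y)\Lambda=\Z[\zeta]$. This is possible because $\Z[\zeta]$ is a principal ideal domain. The projection $x'$ of $x\in\Lambda$ to the plane lies in $(1-\zeta)^{-1}\Z[\zeta]$. For $\zeta$ of order $3$, $4$ or $6$ this implies $2\Re x'\in\Z$. So the reflection $r(x)=x-2\Re x'$ preserves $\Lambda$, and so does $r'=rT_y$.

Let $k=1/a_y$. A nontrivial $T_y$-orbit projects to a regular $k$-gon, and the mirrors of $r$ and $r'$ meet at the angle $\pi/k$. At most two vertices lie on these mirrors, which gives the inequality. For $k=3$, the triangle through a root has no vertex on them.
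\end{proof}

In this way the $T_y$ are replaced by $m+4$ reflections $r_i$ preserving $\Lambda$, with
\begin{equation}\label{key}
5\le w(O)\le\sum_{i=1}^{m+4}\rho(r_i).
\end{equation}

It follows that \emph{$G$ is not monomial}, that is, it permutes no orthonormal basis $e_1,\dots,e_m$ up to sign. Otherwise take $\Lambda=\bigoplus\Z e_i$. For $m\ge3$ and $O=\{\pm e_i\}$, the right side of \eqref{key} is at most $2(m+4)/m<5$. For $m=2$ and $O$ the root system $B_2$, it is $6\cdot\frac34<5$.

Now fix any $G$-stable lattice. The $r_i$ generate an irreducible Weyl group $W(\Phi)$ that contains $G$, and hence $-1$. Types $B$ and $D$ are monomial, so $\Phi$ is $E_7$, $E_8$, $F_4$ or $G_2$. For $E_7$, a reflection moves $24$ of the $56$ minuscule weights, and $11\cdot\frac{24}{56}<5$. So $E_7$ does not occur.

\subsection{The root system $E_8$}

\begin{lemm}\label{E8}
If $\Phi=E_8$, then $G\supset W^+(E_8)$, or $G$ is the complex reflection group $G_{32}$ for some complex structure on $E$.
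\end{lemm}

\begin{proof}
The generators of $G$ are reflections and rotations of order three belonging to subsystems $A_2$.

Suppose first that $G$ contains a reflection. The roots of its reflections form a system $\Psi$ of rank $8$, whose components are permuted transitively by $G$. They have rank at least two, as $G$ is not monomial. So no generator can move a component, and $\Psi$ is $A_8$, $D_8$ or $E_8$. For $D_8$ the group $G$ would be monomial. For $A_8$ all generators would lie in $W(A_8)$, which does not contain $-1$. Hence $G=W(E_8)$.

Now suppose that $G$ contains no reflection. Let $\mathcal P$ be the set of subsystems $A_2$ whose rotations lie in $G$. Two distinct non-orthogonal members generate a system $\Psi'$ of type $A_3$, $A_4$ or $D_4$. In the first two cases their rotations are $3$-cycles generating $W^+(\Psi')$. In the last case their planes are \emph{isoclinic}: the projection of one to the other is $1/\sqrt3$ times an isometry.

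\emph{Case 1: $G\supset W^+(\Psi)$ for an irreducible $\Psi$ of rank at least three.} Take $\Psi$ maximal, and let $\pi\in\mathcal P$ be not orthogonal to $\Psi$. Choose $A_3\subset\Psi$ not orthogonal to $\pi$. On the span of this $A_3$, the squared length of the projection to $\pi$ is a nonzero quadratic form of rank at most two. It is a multiple of the Euclidean form on at most two planes. So one of the four subsystems $A_2\subset A_3$ generates with $\pi$ a system $\Psi'$ of type $A_3$ or $A_4$.

Since $\Psi$ and $\Psi'$ share a root, $G$ contains every product of two reflections in roots of $\Psi\cup\Psi'$. By maximality $\pi\subset\Psi$. Irreducibility now gives $G=W^+(\Psi)$ with $\Psi$ of rank $8$, and $\Psi=E_8$ as before.

\emph{Case 2: distinct members of $\mathcal P$ are orthogonal or isoclinic.} Join the isoclinic pairs by edges. This graph is connected, and projection transports orientations along its edges. We claim that every cycle preserves orientation.

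If a triangle reversed orientation, its three planes would contain unit vectors with all mutual inner products equal to $-1/\sqrt3$. Their sum would have squared length $3-2\sqrt3<0$. Next let $\pi_1,\dots,\pi_n$ be a chordless cycle with $n\ge4$, and let $\pi'$ be the image of $\pi_2$ under the rotation of $\pi_1$. Then $\pi'$ is joined to $\pi_1,\pi_2,\pi_3$. It is also joined to $\pi_n$, because $\pi'+\pi_2=\pi_1+\pi_2$. So the cycle is a sum of three triangles and a shorter cycle. This proves the claim.

Orient all planes coherently. Each generator preserves the orientation of its own plane, and hence the coherent orientation. The $(1,0)$-lines of the planes span an isotropic $G$-stable subspace of $E_\C$, which defines an invariant complex structure. Thus $G$ is an irreducible complex reflection group of rank four generated by reflections of order three. By the Shephard--Todd classification \cite{LT} it is $G_{32}$.
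\end{proof}

The group $W^+(E_8)$ is transitive on the $240$ roots and on the $1120$ subsystems $A_2$. A subsystem of rank at most $7$ has at most $126$ roots and at most $336$ subsystems $A_2$, both attained by $E_7$. (A component with $R$ roots and Coxeter number $h$ has $R(h-2)/6$ such subsystems.) The group $G_{32}$ is transitive on its $40$ mirrors, and a nonzero vector lies on at most $12$ of them \cite[Appendix~C]{OT}.

In both cases a reflection contributes at least $114/240>7/15$ to $w(Gx_0)$, and a rotation contributes at least $\frac43\cdot\frac7{10}=2\cdot\frac7{15}$. Hence $w(Gx_0)\ge12\cdot\frac7{15}>5$. This contradicts Lemma~\ref{count}, so $E_8$ does not occur.

\subsection{The root systems $G_2$ and $F_4$}

\begin{proof}[Proof of Theorem~\ref{pencils}]
Suppose that $k$ of the $r_i$ are reflections in long roots. In $G_2$ a reflection moves all roots of its own length and $2/3$ of the others. In $F_4$ these proportions are $3/4$ and $1/2$. Apply \eqref{key} to the set of long roots and to the set of short roots. We get
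\[
5\le4+\tfrac k3,\quad 5\le6-\tfrac k3\quad(G_2),
\qquad
5\le4+\tfrac k4,\quad 5\le6-\tfrac k4\quad(F_4).
\]
So $k=(m+4)/2$, and equality holds throughout. By Lemma~\ref{lattice} no $T_y$ has order three. Thus $s$ satisfies the conditions of Definition~\ref{weyl}.

It remains to replace $x_0$ by a root. Let $\Psi=\Phi\cap x_0^\perp$, so that $W(\Psi)$ is the stabilizer of $x_0$ in $W(\Phi)$. We claim that some root $\alpha$ is orthogonal to $\Psi$. This is clear for $G_2$. In $F_4$, a proper parabolic subsystem either has type $A_2\times A_1$ or lies in a subsystem $B_3$ or $C_3$, which is orthogonal to a root.

Suppose $\Psi$ has type $A_2\times A_1$, and let $j$ be the number of rotations among the $T_y$. They have order four, so none of their conjugates fixes $x_0$. If $j<4$, then $G$ contains long and short reflections. The long roots whose reflections lie in $G$ form a subsystem of rank four in $D_4$. It is not $4A_1$, since $G$ is not monomial, so it is all of $D_4$. The same holds for short roots, and $G=W(F_4)$. As $\Psi$ has $8$ roots, for every $j$ we obtain
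\[
w(Gx_0)=(4-j)\bigl(2-\tfrac8{24}\bigr)+\tfrac32j\ge6 .
\]
This contradicts Lemma~\ref{count} and proves the claim.

Every element of $G$ that fixes $x_0$ now fixes $\alpha$. Moreover, all branches of $\ip{x_0}s$ attain the lower bounds in the proof of Lemma~\ref{count}. So the algebraic function $\ip\alpha s/\ip{x_0}s$ has no poles, and it is a nonzero constant. After rescaling $s$ we have $q=\ip\alpha s^2dt^2$. Hence $X\to\PP^1$ factors through a map $p\colon X\to Y$ with $B=p^*B_0$. Its ramification is given by \eqref{ram}.
\end{proof}

\section{The classification and nonlinear examples}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $B$ carries a visible Lagrangian. By Proposition~\ref{criterion} and Theorem~\ref{linearity} it is a special linear subspace. If $\dim B=1$, then \cite[Theorem~1.2]{HS} and \eqref{ram} give case (a) with $Y=\PP^1$ and $|P|=4$. If $\dim B\ge2$, apply Proposition~\ref{rankone} and Theorem~\ref{pencils}.

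Conversely, we show that $B=p^*B_0$ is special. In case (a), let $q=p^*\phi\in Q^\reg$. By \eqref{ram}, $\phi$ has simple zeros and its poles are exactly $P$. So the anti-invariant cohomology of its double cover has $(1,0)$-part $B_0/\sqrt\phi$. Its pull-back to $\Sigma_q$ is the required $V$.

In case (b), let $N$ be the rational local system with fiber $\QQ\Phi$ in which $s$ takes values. Let $q=p^*(\ip\alpha s^2(t-u)\,dt^2)$ with $u$ general. The sheets of the double cover of $Y$, viewed over the $t$-line, correspond to the roots in the monodromy orbit of $\alpha$. Pairing with these roots embeds $N\otimes\sqrt{t-u}$ in $L$. Put $V=H^1(N\otimes\sqrt{t-u})$. By \eqref{CW},
\[
\dim V^{1,0}=-m+\frac m2+\frac{m+4}2=2 .
\]
By (iii), $V^{1,0}$ contains the forms $(b_1t+b_0)s\,dt/\sqrt{t-u}$. So $V^{1,0}=B/\lambda$.
\end{proof}

\begin{rema}
Every Weyl pencil occurs for some $X$. The inequalities \eqref{key} hold for any $s$ as in Definition~\ref{weyl}, and they are equalities for the roots of either length. So $\ip\alpha s$ attains the lower bounds in the proof of Lemma~\ref{count}. It follows that a general member of $B_0$ has only simple zeros and simple poles. One can then take for $X$ any smooth finite cover of the hyperbolic orbifold $Y$ with cone points of order two at $P$. Pencils of both types exist, with $(g(Y),|P|)=(1,3)$ and $(3,4)$, by \cite[\S\S1.3--1.4]{Lam}.
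\end{rema}

\begin{coro}\label{general}
Let $B$ be as in Theorem~\ref{main} and carry a visible Lagrangian. Then $\dim B\le2g-1$. If $g\ge3$ and $X$ is very general, there is no such $B$.
\end{coro}

\begin{proof}
In case (a), $\dim B=3g(Y)-3+|P|$ and $\deg p\ge2$. Riemann--Hurwitz gives $2g-2\ge4g(Y)-4+|P|$, hence the bound. The curve $X$ lies in one of countably many families of dimension $\dim B<3g-3$. In case (b), $\dim B=2$ and $X$ covers $\PP^1$ with at most eight branch values. So $X$ lies in one of countably many families of dimension at most five.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $T\in W(G_2)$ be a rotation of order six, and let $v$ be an eigenvector with eigenvalue $\zeta=e^{\pi i/3}$. Then $s=(t^3-1)^{-5/6}v$ satisfies Definition~\ref{weyl}. It gives
\[
Y\colon z^3=t^3-1,\qquad B_0=\bigl\{(b_1t+b_0)z^{-5}dt^2\bigr\},\qquad P=\{z=0\}.
\]
The triple cover $p\colon X\to Y$ defined by $y^3=z/(t-1)$ is totally ramified over $P$ and unramified elsewhere, so $X$ has genus four. The plane $A=p^*B_0$ meets $Q^\reg$. It is special, with $V$ as in the proof of Theorem~\ref{main}.

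The rotation $T$ commutes with the monodromy of $s$, so it acts flatly on $V$. It acts on $V^{1,0}=A/\lambda$ by the scalar $\zeta$. Thus the Hodge decomposition of $V$ is flat, and $V$ has finite monodromy. Moreover $V$ is a plane over $\QQ(\zeta)$, and every $\QQ(\zeta)$-line in it is a Hodge substructure.

Trivialize $V$ on a finite \'etale cover $A'$ of $A^\circ$. The class of $\lambda$ defines a map $\chi\colon A'\to V^{1,0}\cong\C^2$. It is a local biholomorphism by \eqref{basic}, and $\|\chi\|^2=\|q\|$. The symmetric functions of its branches therefore extend to entire functions of polynomial growth on $A$. So $\chi$ is algebraic.

Choose a value $\chi_0$ of $\chi$ and a $\QQ(\zeta)$-line $V_1$ with $\chi_0\notin V_1^{1,0}$. Let $B\subset A$ be the closure of the image of a component of $\chi^{-1}(\chi_0+V_1^{1,0})$. This is an algebraic curve with $T_qB/\lambda=V_1^{1,0}$ at its general points. The tangent line determines $V_1$, so $V_1$ descends to a dense open subset of $B$. Thus $B$ is special, and it carries a visible Lagrangian by Proposition~\ref{criterion}.

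On $B$, the norm $\|q\|$ is at least the squared distance from $\chi_0$ to $V_1^{1,0}$. So $0\notin B$, and by Theorem~\ref{linearity} the curve $B$ has a cusp. Pulling $B$ and $V_1$ back along unramified covers of $X$ of degree $k$ gives examples in genus $3k+1$.
\end{proof}

\end{document}
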